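# Coloring 3-colorable graphs with $O(n^{0.19})$ colors: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bansal, Huang and Lee showed that 3-colorable graphs can be colored with $O(n^{0.19539})$ colors in polynomial time. We give a short proof of the stronger bound $O(n^{0.19})$. The algorithm is that of Karger, Motwani and Sudan with one extra step: it orders the vertices by repeatedly removing the one with the largest absolute projection on a fresh random direction. The analysis looks only at one vertex and its neighbors. It needs no SDP hierarchy, no Gaussian covers or higher neighborhoods, and no dense-graph algorithm beyond Wigderson's trick.

## 1. Introduction

**Theorem 1.** *There is a randomized polynomial-time algorithm that, given a 3-colorable graph on $n$ vertices, finds a proper coloring with $O(n^{0.19})$ colors with probability $1-o(1)$.*

Failure is detectable, so repetition makes its probability exponentially small. Theorem 1 implies the main theorem of Bansal, Huang and Lee [BHL], whose algorithm is also randomized.

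### Previous results

Wigderson [W] used $O(\sqrt n)$ colors. Karger, Motwani and Sudan [KMS] used semidefinite programming (SDP) to reach $\widetilde O(n^{1/4})$. Later work improved both the combinatorial algorithms for dense graphs and the SDP rounding for sparse graphs [ACC, C]. This led to $\widetilde O(n^{0.19747})$ by Kawarabayashi, Thorup and Yoneda [KTY], and then to $O(n^{0.19539})$ in [BHL].

Several recent preprints improve on [BHL]. The best bound we know is $O(n^{0.1537})$, due to Deguchi, Kawarabayashi, Yoneda and Yoneda [DKYY]. They also list a preprint claiming $\widetilde O(n^{0.1653})$, which we have not seen.

The earlier proofs in the table all follow the plan of [ACC]. They assume that rounding fails, deduce that neighborhoods form "Gaussian covers", and compose these covers along walks in the graph.

| Proof | Exponent | SDP | Dense case | Covers composed along |
|---|---|---|---|---|
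| Bansal–Huang–Lee [BHL] | $0.19539$ | strengthened | [KTY] | 3 steps |
| Makarychev–Makarychev [MM] | $0.17794$ | strengthened | [KTY] | 4 steps |
| Narang–Tang [NT] | $0.1751$ | basic | [KTY] | $O(1)$ steps |
| Anand [A] | $4/23$ | strengthened | [KTY] | $O(1)$ steps |
| [DKYY], main result | $0.1537$ | strengthened | [KTY] | unboundedly many steps |
| [DKYY, §1.4] | $0.1836$ | basic | [W] | unboundedly many steps |
| This paper | $0.19$ ($0.1836$ in §5) | basic | [W] | no covers |

The earlier route with the fewest prerequisites is that of [DKYY, §1.4]. It builds nearly $\log n$ nested subgraphs by estimating each vertex's selection probability. It then lifts a Gaussian cover through these subgraphs, tracking correlations with a root vertex, until the cover's threshold is impossibly large.

### What is new

The exponent is not new. The contribution is the ordering step and the proof it allows, in which the whole cover argument is replaced by the following observation:

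> Among at most $n$ vectors, the one with the largest absolute projection on a random direction is, at least half the time, one that had probability at least $1/(2n)$ of being the largest.

Lemma 3 shows that such a vertex survives threshold rounding with probability at least $n^{-0.187}$.

The other ingredients are known. The degree reduction is from [W], and the SDP and threshold rounding are from [KMS]. Ehrhard's classical inequality [E] was combined with a union bound for this problem in [NT, MM, DKYY], and we use that idea too. The appendix proves the case of the inequality that we need. Thus the only substantial result taken on trust for Theorem 1 is that SDPs can be solved in polynomial time.

## 2. Two Gaussian facts

Throughout, $g$ is a standard Gaussian vector, $\Phi$ is the standard normal distribution function, and
$$L=\sqrt{2\ln n}.$$
We assume that $n$ exceeds a large absolute constant; otherwise, give each vertex its own color. The usual tail estimate says that, for fixed $a>0$,
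$$\Phi(-aL)=n^{-a^2+o(1)}. \tag{1}$$

Ehrhard's inequality [E] states that for $0<\lambda<1$ and closed convex sets $A,B\subseteq\mathbb R^d$ whose standard Gaussian measures $\gamma(A),\gamma(B)$ lie in $(0,1)$,
$$\Phi^{-1}\big(\gamma(\lambda A+(1-\lambda)B)\big)\ \ge\ \lambda\,\Phi^{-1}(\gamma(A))+(1-\lambda)\,\Phi^{-1}(\gamma(B)).$$
We use only the following consequence.

**Fact 2.** *Let $M=\max_j\langle g,w_j\rangle$ for nonzero vectors $w_1,\dots,w_m$, and let $W$ be a normal random variable with positive variance. Then*
$$J=\{x\in\mathbb R:\ \Pr[M\le x]\ge\Pr[W\le x]\}$$
*is an interval.*

*Proof.* The polyhedra $K_x=\{z:\langle z,w_j\rangle\le x\text{ for all }j\}$ satisfy $\lambda K_x+(1-\lambda)K_y\subseteq K_{\lambda x+(1-\lambda)y}$. So $\psi(x)=\Phi^{-1}(\Pr[M\le x])$ is concave, with values in $[-\infty,\infty)$. The function $\Phi^{-1}(\Pr[W\le x])$ is affine. The set on which a concave function is at least an affine function is an interval. ∎

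## 3. One vertex and its neighbors

Fix the threshold $t=0.42L$.

**Lemma 3.** *Let $v,v_1,\dots,v_m$ be unit vectors with $m\le n^{0.81}$ and $\langle v,v_j\rangle=-\frac12$ for all $j$. Put $X=\langle g,v\rangle$ and $X_j=\langle g,v_j\rangle$. If*
$$\Pr\big[\,|X_j|\le |X|\text{ for all }j\,\big]\ \ge\ \frac1{2n},$$
*then*
$$\Pr\big[\,X>t\text{ and }X_j\le t\text{ for all }j\,\big]\ \ge\ n^{-0.187}.$$

*Proof.* For $m=0$ this follows from (1), so let $m\ge1$. The vectors $v+2v_j$ are orthogonal to $v$ and have squared length $3$. Hence
$$M=\max_j\,(X+2X_j)$$
is independent of $X$, and each term of the maximum has law $N(0,3)$.

The event in the hypothesis is invariant under $g\mapsto-g$. So with probability at least $1/(4n)$ it occurs together with $X\le0$. In that case $X_j\le -X$ for all $j$, which gives $M\le -X$. Thus
$$\Pr[M\le -X]\ \ge\ \frac1{4n}. \tag{2}$$

Let $W$ be normal with mean $1.35L$ and standard deviation $0.9$, independent of $g$. Let $J$ be the interval of Fact 2. We show that $3t=1.26L$ lies in $J$ by finding a point of $J$ on each side of it.

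*A point on the right.* By the union bound and (1),
$$\Pr[M>1.8L]\ \le\ n^{0.81}\,\Phi(-1.8L/\sqrt3)=n^{-0.27+o(1)}.$$
On the other hand, $\Pr[W>1.8L]=\Phi(-0.5L)=n^{-0.25+o(1)}$. So $1.8L\in J$.

*A point on the left.* Suppose that $J$ has no point $x\le 3t$. Then $\Pr[M\le x]<\Pr[W\le x]$ for all $x\le3t$. Conditioning on $X$ gives
$$\begin{aligned}\Pr[M\le -X]\ &\le\ \Pr[-X>3t]+\Pr[W\le -X]\\ &=\ \Phi(-1.26L)+\Phi\big(-1.35L/\sqrt{1.81}\big).\end{aligned}$$
Since $1.26>1$ and $1.35^2=1.8225>1.81$, this is $o(1/n)$ by (1). That contradicts (2).

Therefore $3t\in J$, which means that
$$\Pr[M\le3t]\ \ge\ \Pr[W\le1.26L]=\Phi(-0.1L).$$
If $X>t$ and $M\le3t$, then $X_j\le(M-X)/2<t$ for every $j$. By independence, this happens with probability at least
$$\Phi(-0.42L)\,\Phi(-0.1L)=n^{-0.1764-0.01+o(1)}\ \ge\ n^{-0.187}.\qquad∎$$

## 4. The algorithm

The input is a 3-colorable graph on $n$ vertices. The values $n$ and $t$ stay fixed throughout.

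1. While some vertex has more than $n^{0.81}$ uncolored neighbors, properly color those neighbors with two new colors.
2. Find unit vectors $v_i\in\mathbb R^n$ with $\langle v_i,v_j\rangle=-\frac12$ for every edge $ij$.
3. Repeat the following round $\lceil n^{0.19}\rceil$ times, where $U$ is the current set of uncolored vertices.
   - **Order.** List $U$ one vertex at a time. At each step draw a fresh $g$, and append the unlisted vertex $i\in U$ with the largest $|\langle g,v_i\rangle|$, breaking ties by index.
   - **Select.** Draw a fresh $g$ and let $S=\{i\in U:\langle g,v_i\rangle>t\}$. Give one new color to all vertices of $S$ that have no neighbor in $S$ later in the list.

**Proof of Theorem 1.** Step 1 is possible because every neighborhood in a 3-colorable graph is bipartite. It uses at most $2n^{0.19}$ colors, and afterwards every vertex has at most $n^{0.81}$ uncolored neighbors. Step 2 is an SDP. It is feasible because the three color classes can be mapped to three unit vectors at mutual angles of $120^\circ$.

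Each round of Step 3 colors an independent set, since the earlier of two adjacent vertices of $S$ is not colored. So the algorithm runs in polynomial time and produces a proper partial coloring with at most $3n^{0.19}+1$ colors. It remains to show that, with probability $1-o(1)$, every vertex is colored.

Fix a round and a position in its list, and condition on everything that happened before this position is filled. Let $R\subseteq U$ be the set of unlisted vertices, and let $q_i$ be the probability that $i\in R$ is chosen next. The vertices with $q_i<1/(2n)$ have total probability at most $1/2$. So with probability at least $1/2$, the chosen vertex $i$ has $q_i\ge1/(2n)$.

Fix such an $i$. If it is chosen, its later neighbors are exactly its neighbors in $R$. There are at most $n^{0.81}$ of them, and by the definition of $q_i$,
$$\Pr_g\big[\,|\langle g,v_j\rangle|\le|\langle g,v_i\rangle|\text{ for all neighbors }j\in R\text{ of }i\,\big]\ \ge\ q_i\ \ge\ \frac1{2n}.$$
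The Gaussian vector used in Select is independent of the list. So by Lemma 3, $i$ is colored in this round with probability at least $n^{-0.187}$.

Summing over positions, a round colors at least $\frac12n^{-0.187}|U|$ vertices in expectation. The expected number of vertices left uncolored at the end is therefore at most
$$n\left(1-\tfrac12n^{-0.187}\right)^{n^{0.19}}\ \le\ n\exp\left(-\tfrac12n^{0.003}\right)=o(1).$$
Markov's inequality completes the proof. ∎

**Remark on precision.** Like [BHL], we have assumed exact SDP solutions and real arithmetic. This is harmless. The coloring is proper whatever numbers are used. Suppose that the SDP constraints and the Gaussian samples are accurate to within $n^{-6}$. For any one vertex and its neighbors, moving the vectors by $O(n^{-6})$ makes the norms and inner products in Lemma 3 exact. Except with exponentially small probability, the computed projections are within $n^{-4}$ of the corrected ones. Since $X$, $X_j$ and $X\pm X_j$ have bounded densities, the two probabilities in the lemma change by $O(n^{-3})$. Its proof has room for this error.

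## 5. Optimizing the constants

This section is not needed for Theorem 1. It shows that the same proof gives the degree trade-off of [DKYY, Theorem 3] in the whole range where that result improves on [KMS]. Their $n^{o(1)}$ factor becomes polylogarithmic.

**Theorem 4.** *Fix $\beta\in(\frac13,1]$ and put $\alpha=\beta/(2+3\beta)$. Suppose we are given a graph on at most $n$ vertices with maximum degree at most $n^\beta$, together with vectors as in Step 2. For a suitable $t$, $O(n^{\alpha}\log^2n)$ rounds of Step 3 color the graph with probability $1-o(1)$.*

*Proof.* In place of (1), we use the fact that
$$e^{a^2/2}\,\Phi(-a)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-ay-y^2/2}\,dy$$
is decreasing in $a$ and is $\Theta(1/a)$ as $a\to\infty$. Define $\sigma,s,t>0$ by
$$\sigma^2=\frac{3\beta-1}{1+\beta}\in(0,1],\qquad s^2=(1+\sigma^2)L^2=\beta(3-\sigma^2)L^2,\qquad t=\frac{3s}{9+\sigma^2}.$$
Repeat the proof of Lemma 3 with $m\le n^\beta$ and $W\sim N(s,\sigma^2)$. Its three estimates change as follows.

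*Right.* Take $x=3s/(3-\sigma^2)$, so that $x>s>3t$. Put $a=x/\sqrt3$ and $b=(x-s)/\sigma$. Then $a^2-b^2=s^2/(3-\sigma^2)=2\beta\ln n$. Hence
$$\Pr[M>x]\le n^\beta\,\Phi(-a)\le\Phi(-b)=\Pr[W>x],$$
and $x\in J$.

*Left.* We have $3t\ge L$, because $81(1+\sigma^2)\ge(9+\sigma^2)^2$. So
$$\Pr[-X>3t]+\Pr[W\le -X]\le2\Phi(-L)=o(1/n).$$
As before, (2) forces $J$ to contain a point that is at most $3t$.

*Conclusion.* Put $z=(s-3t)/\sigma=\sigma s/(9+\sigma^2)$. Then $t^2+z^2=s^2/(9+\sigma^2)=\alpha L^2$. So the probability in the conclusion of the lemma is at least
$$p=\Phi(-t)\,\Phi(-z)=\Omega(n^{-\alpha}/\log n).$$

By the argument of Section 4, $\lceil4p^{-1}\ln n\rceil$ rounds leave at most $1/n$ uncolored vertices in expectation. ∎

Three values of $\beta$ recover bounds of [DKYY]:

- With $\beta=1$, we get $\widetilde O(n^{1/5})$ colors without any degree reduction.
- With $\beta=\sqrt{2/3}$, we have $\alpha=1-\beta$. Running Step 1 with threshold $n^\beta$ then gives $O(n^{0.1836})$ colors.
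- With $\beta=2/3$, we have $\alpha=1/6$. This is the sparse-case bound that [DKYY] combine with [KTY] to get $n^{1/6+o(1)}$ colors.

We do not reprove their $O(n^{0.1537})$ bound.

## Appendix: the concavity used in Fact 2

For completeness, we prove that $\psi(a)=\Phi^{-1}(\Pr[M\le a])$ is concave without quoting Ehrhard's inequality. The argument is Borell's heat-flow proof [B], specialized to this case.

Write $M=F(g)$, where $F(x)=\max_j\langle x,w_j\rangle$ is convex and Lipschitz on $\mathbb R^d$. Since $\psi$ is nondecreasing, it suffices to prove
$$\psi(a_1)+\psi(a_2)\le2\psi(a_3)\qquad\text{when } a_3=\tfrac12(a_1+a_2).$$

Fix $N\ge1$. With $c_1=c_2=3$ and $c_3=1$, define
$$f_k(x)=\max\big\{N-N^2(F(x)-a_k)_+,\ -c_kN\big\}.$$
Then $f_1(x)+f_2(y)\le2f_3(\frac{x+y}2)$. Indeed, if either term on the left equals $-3N$, then the left side is at most $-2N$. Otherwise the inequality follows from the convexity of $(x,a)\mapsto(F(x)-a)_+$.

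For $0\le\tau\le1$, put
$$u_k(\tau,x)=\Phi^{-1}\Big(\mathbb E\,\Phi\big(f_k(x+\sqrt\tau\,g)\big)\Big).$$
Since $f_k$ is bounded and Lipschitz, $u_k$ is bounded and continuous. For $\tau>0$ it is smooth, and its spatial gradient is uniformly bounded. The heat equation for $\Phi(u_k)$ reads
$$2\,\partial_\tau u_k=\Delta u_k-u_k|\nabla u_k|^2. \tag{3}$$
Let
$$C(\tau,x,y)=u_1(\tau,x)+u_2(\tau,y)-2u_3\big(\tau,\tfrac{x+y}2\big).$$
We showed above that $C\le0$ at $\tau=0$. We claim that $C(1,0,0)\le0$.

Suppose instead that $C(1,0,0)=2\eta>0$. For $0<\varepsilon<\eta$, the function
$$C-\eta\tau-\varepsilon\sqrt{1+|x|^2+|y|^2}$$
attains a positive maximum on $[0,1]\times\mathbb R^{2d}$, at a point where $\tau>0$ and $C>0$. The square root has bounded first and second derivatives. So the following hold at that point, with implied constants independent of $\varepsilon$:

- The derivative in $\tau$ gives $\partial_\tau C\ge\eta$.
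- The derivatives in $x$ and $y$ give $\nabla u_1=\nabla u_3+O(\varepsilon)$ and $\nabla u_2=\nabla u_3+O(\varepsilon)$.
- The second derivatives in the directions $(e_i,e_i)$, summed over $i$, give $\Delta u_1+\Delta u_2-2\Delta u_3\le O(\varepsilon)$.

Substituting these into (3) yields
$$2\eta\ \le\ 2\,\partial_\tau C\ \le\ -C\,|\nabla u_3|^2+O(\varepsilon)\ \le\ O(\varepsilon),$$
which is false for small $\varepsilon$. This proves the claim.

As $N\to\infty$, $\Phi(f_k)$ converges pointwise to the indicator of $\{F\le a_k\}$. Hence $u_k(1,0)\to\psi(a_k)$, and the claim gives $\psi(a_1)+\psi(a_2)\le2\psi(a_3)$. ∎
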